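# A short proof of asymptotic normality for Gaussian variational approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Hall, Pham, Wand and Wang on Gaussian variational approximate estimators in a Poisson mixed model. An exact inequality for the residuals replaces the preliminary consistency theory. A conditional score separates the slope from the other parameters, and a single second-order expansion then treats all three estimators. The argument applies to every stationary point of the variational criterion and yields smaller remainders than the original.

*AMS subject classifications.* Primary 62F12; secondary 62F25.

*Key words and phrases.* Conditional likelihood, Poisson mixed models, Stein's identity, variational approximation.

## 1. Introduction

A variational approximation replaces an intractable likelihood by a lower bound that is easy to maximize. Whether the maximizer can be used for inference is a separate question. Hall, Pham, Wand and Wang [4] answered it for the Poisson mixed model with one predictor and a random intercept, observed in $m$ groups of size $n$. They proved that the Gaussian variational estimators are asymptotically normal, at rate $m^{-1/2}$ for the intercept and variance and at rate $(mn)^{-1/2}$ for the slope. Their remainders also show that the bias terms one would expect, of order $n^{-1}$ for the first two estimators and $n^{-2}$ for the slope, are absent.

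The proof in [4] starts from convergence rates established by Hall, Ormerod and Wand [3]. It then refines several coupled expansions, using eleven kinds of remainder and about eighty numbered formulae. Later work builds on this theory, for variational Bayes in [10] and for crossed random effects in [12]. Other asymptotic results concern variational estimators with bounded group size [11], exact maximum likelihood [6, 7] and penalized quasi-likelihood [8]. We know of no other proof of the theorem of [4].

The proof given here uses no result from [3] or [4]. It rests on three observations.

1. At any stationary point, the sum of squared differences between observed and fitted group totals is at most the total count. This takes one line of algebra, and it supplies the control needed for consistency.
2. When the fitted totals are held fixed, the slope equation is monotone. Its leading term is an exactly centered conditional score, so the slope can be analyzed first.
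3. After these reductions, one Taylor expansion of a logarithm suffices. Stein's identity shows that the correction terms have mean zero given the predictors, which removes the bias from all three estimators together.

The estimating equations, the comparison of the variational means with the random effects, and the use of bounds that are uniform up to a factor $n^\varepsilon$ follow [4], where the cancellation of the bias was found. The conditional score is the familiar one for Poisson panel data [5], and the Gaussian identity is Stein's [9]. The two sides of our residual inequality are the quantities compared in score tests for overdispersion [2].

Section 2 defines the estimators and Section 3 states the theorem. Section 4 records its consequences for confidence intervals. The proof is in Section 5.

## 2. The model and its Gaussian variational approximation

For $1\le i\le m$ and $1\le j\le n$, let the $X_{ij}$ be copies of a random variable $X$ and let the $U_i$ be $N(0,\sigma^2)$ with $\sigma^2>0$, all mutually independent. Given these variables, the responses $Y_{ij}$ are independent and Poisson, with means

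$$M_{ij}=\exp(\beta_0+\beta_1X_{ij}+U_i).$$

Only the pairs $(X_{ij},Y_{ij})$ are observed. Throughout, $\beta_0$, $\beta_1$ and $\sigma^2$ denote the true parameter values.

Approximating the conditional law of $U_i$ by $N(\mu_i,\lambda_i)$ gives the following lower bound for the log-likelihood at $(b_0,b_1,s)$:

$$
\begin{aligned}
\underline\ell={}&\sum_{i,j}\bigl\{Y_{ij}(b_0+b_1X_{ij}+\mu_i)-e^{b_0+b_1X_{ij}+\mu_i+\lambda_i/2}-\log(Y_{ij}!)\bigr\}\\
&-\frac12\sum_i\Bigl\{\frac{\mu_i^2+\lambda_i}{s}-1-\log\frac{\lambda_i}{s}\Bigr\}.
\end{aligned}
$$

Here $s$ and the $\lambda_i$ are positive, and the other arguments are real. The Gaussian variational estimators of [3, 4] are the $(b_0,b_1,s)$ components of a maximizer of $\underline\ell$. More generally, we write $(\hat\beta_0,\hat\beta_1,\hat\sigma^2,\hat{\boldsymbol\mu},\hat{\boldsymbol\lambda})$ for any measurable choice of stationary point.

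## 3. Asymptotic normality results

We assume that:

- **(C1)** $\phi(t)=E(e^{tX})$ is finite for all real $t$;
- **(C2)** $X$ is not almost surely constant;
- **(C3)** $m=m(n)\to\infty$ as $n\to\infty$, and $m=O(n^C)$ for some $C>0$.

Put

$$\tau^2=\frac{\exp(-\beta_0-\sigma^2/2)\,\phi(\beta_1)}{\phi''(\beta_1)\phi(\beta_1)-\phi'(\beta_1)^2}.$$

**Theorem 3.1.** *Under (C1)–(C3), the function $\underline\ell$ attains its maximum with probability tending to one. For any choice of stationary point, in particular for a maximizer, and for each $\varepsilon>0$,*

$$\hat\beta_0-\beta_0=m^{-1/2}N_0+o_p(m^{-1/2}+n^{\varepsilon-3/2}),\tag{3.1}$$

$$\hat\beta_1-\beta_1=(mn)^{-1/2}N_1+o_p\{(mn)^{-1/2}+n^{\varepsilon-3}\},\tag{3.2}$$

$$\hat\sigma^2-\sigma^2=m^{-1/2}N_2+o_p(m^{-1/2}+n^{\varepsilon-3/2}).\tag{3.3}$$

*The variables $N_0$, $N_1$ and $N_2$ depend on $n$ and have exactly the distributions $N(0,\sigma^2)$, $N(0,\tau^2)$ and $N(0,2\sigma^4)$, respectively.*

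**Remark.** Conditions (A1)–(A5) of [4] imply (C1)–(C3), and they also require $n/m\to0$. Theorem 3.1 of [4] asserts (3.1)–(3.3) with $n^{-1}$ in place of $n^{\varepsilon-3/2}$ and $n^{-2}$ in place of $n^{\varepsilon-3}$. It follows from the theorem above on taking $\varepsilon=1/2$.

## 4. Consequences for inference

Let $z$ be the $1-\alpha/2$ quantile of $N(0,1)$, and let $\hat\tau^2$ be consistent for $\tau^2$. Section 5.3 provides one such estimator. By Theorem 3.1 and Slutsky's lemma, the intervals

$$\hat\beta_0\pm z\,\hat\sigma m^{-1/2},\qquad \hat\sigma^2\pm z\,\hat\sigma^2(2/m)^{1/2},\qquad \hat\beta_1\pm z\,\hat\tau(mn)^{-1/2}$$

have limiting coverage $1-\alpha$, provided that for some $\delta>0$ we have $m=O(n^{3-\delta})$ for the first two and $m=O(n^{5-\delta})$ for the third. The remainders in [4] give this conclusion for $m=O(n^2)$ and $m=O(n^3)$, respectively. That paper also studies finite-sample coverage by simulation.

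## 5. Proof of Theorem 3.1

Sections 5.1–5.6 prove the expansions. Section 5.7 shows that a maximizer exists, and is not needed if existence is taken as given, as it is in [4].

### 5.1. Notation and moment bounds

Write $\langle a_i\rangle=m^{-1}\sum_i a_i$. A random variable, or a family indexed by $i$ or $(i,j)$, is $\tilde O(a_n)$ if its largest absolute value is $O_p(n^\varepsilon a_n)$ for every $\varepsilon>0$. Such bounds may be added, multiplied and averaged. Let $\mathcal X$ be the $\sigma$-field generated by the $X_{ij}$, and $\mathcal F$ the one generated by the $X_{ij}$ and the $U_i$. Define

$$S_i(b)=\sum_je^{bX_{ij}},\qquad g_i(b)=\frac{S_i'(b)}{S_i(b)},\qquad \gamma=(\log\phi)'(\beta_1),\qquad \omega=(\log\phi)''(\beta_1).$$

By (C2), $\omega>0$. When $S_i$, $g_i$ or $g_i'$ has no argument, it is evaluated at $\beta_1$. Also put

$$Y_i=\sum_jY_{ij},\qquad M_i=\sum_jM_{ij}=e^{\beta_0+U_i}S_i,\qquad V_i=\frac{Y_i}{M_i}-1.$$

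The numbers $g_i(b)$, $g_i'(b)$ and $g_i''(b)$ are the mean, variance and third central moment of the law that gives mass $e^{bX_{ij}}/S_i(b)$ to $X_{ij}$. With $L=\max_{i,j}|X_{ij}|$, we therefore have, for every $b$,

$$|g_i(b)|\le L,\qquad g_i'(b)\ge0,\qquad |g_i''(b)|\le8L^3.\tag{5.1}$$

**Lemma 5.1.** *Each of*

$$X_{ij},\quad U_i,\quad (S_i/n)^{\pm1},\quad (M_i/n)^{\pm1},\quad n^{1/2}V_i,\quad n^{1/2}(g_i-\gamma),\quad n^{1/2}(g_i'-\omega)$$

*has absolute moments of every order bounded in $n$, and is $\tilde O(1)$. Moreover, $n^{-1}\langle Y_i\rangle$ and $n^{-1}\langle M_i\rangle$ converge in probability to $(\omega\tau^2)^{-1}$.*

*Proof.* By (C1), the variables $X^ke^{tX}$, and hence $M_{ij}$ and $Y_{ij}$, have finite moments of all orders. Jensen's inequality gives $E(S_i/n)^q\le\phi(q\beta_1)$ for every integer $q$. This proves the moment bounds for the first four entries. For the last three, write

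$$
\begin{aligned}
M_iV_i&=\sum_j(Y_{ij}-M_{ij}),\\
S_i(g_i-\gamma)&=\sum_j(X_{ij}-\gamma)e^{\beta_1X_{ij}},\\
S_i\{g_i'-\omega+(g_i-\gamma)^2\}&=\sum_j\{(X_{ij}-\gamma)^2-\omega\}e^{\beta_1X_{ij}}.
\end{aligned}
$$

Given $U_i$, each right-hand side is a sum of $n$ i.i.d. centered terms. For such terms $\xi_j$ and $p\ge2$, the Marcinkiewicz–Zygmund inequality [1, Section 10.3] gives $E|\sum_j\xi_j|^p\le C_pn^{p/2}E|\xi_1|^p$. Apply it conditionally, take expectations, and use Hölder's inequality to divide by $M_i$ or $S_i$.

Each family has at most $mn=O(n^{C+1})$ members. Markov's inequality with a high moment and a union bound now give the $\tilde O(1)$ bounds. The last assertion follows from Chebyshev's inequality, since $Y_i/n$ and $M_i/n$ have bounded variance and mean $e^{\beta_0+\sigma^2/2}\phi(\beta_1)=(\omega\tau^2)^{-1}$. ∎

### 5.2. Formulae for the estimators, and the residual inequality

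Define the fitted group totals and their residuals by

$$W_i=S_i(\hat\beta_1)\exp(\hat\beta_0+\hat\mu_i+\hat\lambda_i/2),\qquad r_i=Y_i-W_i.$$

Setting to zero the derivatives of $\underline\ell$ in $b_0$ and $b_1$, and then those in $\mu_i$, $\lambda_i$ and $s$, gives

$$\langle r_i\rangle=0,\qquad \Bigl\langle\sum_jX_{ij}Y_{ij}\Bigr\rangle=\langle W_i\,g_i(\hat\beta_1)\rangle,\tag{5.2}$$

$$\hat\mu_i=\hat\sigma^2r_i,\qquad \hat\lambda_i=\frac{\hat\sigma^2}{1+\hat\sigma^2W_i},\qquad \hat\sigma^2=\langle\hat\mu_i^2+\hat\lambda_i\rangle.\tag{5.3}$$

In particular, $\langle W_i\rangle=\langle Y_i\rangle$, $\langle\hat\mu_i\rangle=0$ and $\hat\lambda_i\le1/W_i$. By (5.3),

$$\hat\sigma^4\langle r_i^2\rangle=\langle\hat\sigma^2-\hat\lambda_i\rangle=\hat\sigma^4\Bigl\langle\frac{W_i}{1+\hat\sigma^2W_i}\Bigr\rangle\le\hat\sigma^4\langle W_i\rangle.$$

Every stationary point therefore satisfies

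$$\langle r_i^2\rangle\le\langle Y_i\rangle.\tag{5.4}$$

The estimates below follow from (5.2)–(5.4) and from bounds that involve only $X_{ij}$, $U_i$ and $Y_{ij}$. They thus hold for all solutions of (5.2)–(5.4) simultaneously.

### 5.3. Initial approximation to $\hat\beta_1-\beta_1$

Hold the $W_i$ at their fitted values, and let $G(b)=n^{-1}\langle W_i\{g_i(b)-g_i\}\rangle$. By (5.2), $G(\hat\beta_1)=Z+R$, where

$$Z=\frac1{mn}\sum_{i,j}(X_{ij}-g_i)Y_{ij},\qquad R=\frac1n\langle r_i(g_i-\gamma)\rangle.$$

By (5.4), Lemma 5.1 and the Cauchy–Schwarz inequality, $R=\tilde O(n^{-1})$.

To treat the conditional score $Z$, put $a_{ij}=(mn)^{-1/2}(X_{ij}-g_i)$. Then

$$\sum_{i,j}M_{ij}a_{ij}=0,\qquad \sum_{i,j}M_{ij}a_{ij}^2=n^{-1}\langle M_ig_i'\rangle\overset{p}{\to}\tau^{-2},\qquad \max_{i,j}|a_{ij}|\overset{p}{\to}0.$$

The characteristic function of $(mn)^{1/2}Z$ given $\mathcal F$ is $\exp\{\sum_{i,j}M_{ij}(e^{\mathrm{i}ta_{ij}}-1)\}$. By Taylor's theorem it tends in probability to $\exp\{-t^2/(2\tau^2)\}$. Bounded convergence gives

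$$(mn)^{1/2}Z\overset{d}{\to}N(0,\tau^{-2}).\tag{5.5}$$

The function $G$ is nondecreasing and vanishes at $\beta_1$. On the interval $I=\{b:|b-\beta_1|\le n^{-1/4}\}$, (5.1) and Lemma 5.1 give $g_i'(b)=\omega+\tilde O(n^{-1/4})$ uniformly. Since the $W_i$ are positive and $\langle W_i\rangle=\langle Y_i\rangle$, it follows that

$$G'(b)=n^{-1}\langle W_ig_i'(b)\rangle=\tau^{-2}+o_p(1)\qquad\text{uniformly on }I.$$

With probability tending to one, then, $|G|\ge n^{-1/4}/(2\tau^2)$ outside $I$. As $G(\hat\beta_1)=\tilde O(n^{-1/2})$, this forces $\hat\beta_1\in I$. The mean value theorem now yields

$$\hat\beta_1-\beta_1=\{\tau^2+o_p(1)\}(Z+R).\tag{5.6}$$

In particular, $\hat\beta_1-\beta_1=\tilde O(n^{-1/2})$. We have also shown that $\hat\tau^2=n/\langle W_ig_i'(\hat\beta_1)\rangle$ is consistent for $\tau^2$.

### 5.4. Initial approximations to $\hat\beta_0-\beta_0$ and $\hat\sigma^2-\sigma^2$

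We first show that no fitted total is small. By Lemma 5.1, $1/Y_i=\tilde O(n^{-1})$, and we may assume that every $Y_i\ge1$. Since $\langle r_i\rangle=0$, some index $k$ has $r_k\le0$. For this index $W_k\ge Y_k$, $\hat\mu_k\le0$ and $\hat\lambda_k\le1$. For any $i$, either $W_i\ge Y_i$, or else $\hat\mu_i\ge0$ and

$$\frac{W_i}{S_i(\hat\beta_1)}\ge e^{\hat\beta_0}\ge e^{-1/2}\frac{W_k}{S_k(\hat\beta_1)}\ge e^{-1/2}\frac{Y_k}{S_k(\hat\beta_1)}.$$

By (5.1), $|\log\{S_i(\hat\beta_1)/S_i\}|\le L|\hat\beta_1-\beta_1|=\tilde O(n^{-1/2})$, so $S_k(\hat\beta_1)/S_i(\hat\beta_1)=\tilde O(1)$. In both cases, $1/W_i=\tilde O(n^{-1})$, and hence $\hat\lambda_i=\tilde O(n^{-1})$.

Now put $\nu_i=\hat\mu_i+\hat\beta_0-\beta_0$. Since $\langle\hat\mu_i\rangle=0$,

$$\hat\beta_0-\beta_0=\langle\nu_i\rangle,\qquad \hat\sigma^2=\langle\nu_i^2+\hat\lambda_i\rangle-\langle\nu_i\rangle^2.\tag{5.7}$$

Taking logarithms in the definitions of $W_i$ and $M_i$ gives

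$$\nu_i=U_i+\log(W_i/M_i)-\tfrac12\hat\lambda_i+\tilde O(1)\,|\hat\beta_1-\beta_1|.\tag{5.8}$$

We have $W_i-M_i=M_iV_i-r_i$, and $|\log(x/y)|\le|x-y|/\min(x,y)$ for positive $x$ and $y$. Therefore

$$|\nu_i-U_i|\le\tilde O(n^{-1/2})+\tilde O(n^{-1})\,|r_i|.\tag{5.9}$$

By (5.4), this implies $\langle(\nu_i-U_i)^2\rangle=\tilde O(n^{-1})$. From (5.7) and the Cauchy–Schwarz inequality we obtain

$$|\hat\beta_0-\beta_0|+|\hat\sigma^2-\sigma^2|=O_p(m^{-1/2})+\tilde O(n^{-1/2}).\tag{5.10}$$

Since $\hat\mu_i=\hat\sigma^2r_i$, we may now rewrite (5.9) as

$$|\hat\sigma^2r_i-U_i|\le\tilde O(m^{-1/2}+n^{-1/2})+\tilde O(n^{-1})\,|r_i|.$$

Because $\hat\sigma^2\to\sigma^2>0$ in probability, this shows first that $r_i=\tilde O(1)$, and then, with (5.10), that

$$r_i=U_i/\sigma^2+\tilde O(m^{-1/2}+n^{-1/2}).\tag{5.11}$$

### 5.5. Final approximations

Let $\rho=(mn)^{-1/2}+n^{-3/2}$. As $r_i=\tilde O(1)$, we have $R=\tilde O(n^{-3/2})$. By (5.5) and (5.6), $\hat\beta_1-\beta_1=\tilde O(\rho)$. From $W_i/M_i=1+V_i-r_i/M_i$, (5.11) and $1/\hat\lambda_i=W_i+1/\hat\sigma^2$, we get

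$$\log\frac{W_i}{M_i}=V_i-\frac{V_i^2}{2}-\frac{U_i}{\sigma^2M_i}+\tilde O(\rho),\qquad \hat\lambda_i=\frac1{M_i}+\tilde O(\rho).$$

Substitution in (5.8) gives

$$\nu_i=U_i+D_i+\tilde O(\rho),\qquad \nu_i^2+\hat\lambda_i=U_i^2+Q_i+\tilde O(\rho),\tag{5.12}$$

where

$$D_i=V_i-\frac{V_i^2}{2}-\frac{1/2+U_i/\sigma^2}{M_i},\qquad Q_i=2U_iD_i+V_i^2+\frac1{M_i}.$$

For the second formula in (5.12) we used $D_i^2=V_i^2+\tilde O(n^{-3/2})$.

Given $\mathcal F$, the total $Y_i$ is Poisson with mean $M_i$, so $V_i$ has mean zero and variance $1/M_i$. Hence

$$E(D_i\mid\mathcal F)=-\frac{(1+U_i/\sigma^2)e^{-U_i}}{e^{\beta_0}S_i},\qquad E(Q_i\mid\mathcal F)=\frac{2(1-U_i-U_i^2/\sigma^2)e^{-U_i}}{e^{\beta_0}S_i}.$$

Gaussian integration by parts (Stein's identity) gives $E\{f'(U_i)-U_if(U_i)/\sigma^2\}=0$ for $f(u)=e^{-u}$ and for $f(u)=ue^{-u}$. These two cases say that the two numerators have mean zero. Since $U_i$ is independent of $\mathcal X$,

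$$E(D_i\mid\mathcal X)=E(Q_i\mid\mathcal X)=0.$$

Each of $D_i$, $Q_i$ and $(U_i+D_i)(g_i-\gamma)$ is therefore i.i.d. over $i$ with mean zero. By Lemma 5.1, each has variance $O(n^{-1})$. All three averages are thus $O_p\{(mn)^{-1/2}\}$.

Using the first two averages in (5.7) and (5.12), we conclude that

$$\hat\beta_0-\beta_0=\langle U_i\rangle+\tilde O(\rho),\qquad \hat\sigma^2=\langle U_i^2\rangle-\langle U_i\rangle^2+\tilde O(\rho).\tag{5.13}$$

For the slope, note that $\hat\sigma^2r_i=\nu_i-\langle\nu_i\rangle=U_i+D_i+\tilde O(m^{-1/2}+n^{-3/2})$ and that $g_i-\gamma=\tilde O(n^{-1/2})$. The third average then gives

$$
\begin{aligned}
n\hat\sigma^2R&=\langle(U_i+D_i)(g_i-\gamma)\rangle+\tilde O\{(mn)^{-1/2}+n^{-2}\}\\
&=\tilde O\{(mn)^{-1/2}+n^{-2}\}.
\end{aligned}
$$

By (5.5) and (5.6),

$$\hat\beta_1-\beta_1=\tau^2Z+o_p\{(mn)^{-1/2}\}+\tilde O(n^{-3}).\tag{5.14}$$

### 5.6. The normal variables

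Take $N_0=m^{1/2}\langle U_i\rangle$, which is exactly $N(0,\sigma^2)$. For the other two variables we use the quantile transformation. Suppose that $T_n\overset{d}{\to}N(0,v^2)$ with $v>0$, and that $T_n$ has a continuous distribution function $F_n$. Let $\Phi$ be the standard normal distribution function. Then $v\Phi^{-1}\{F_n(T_n)\}$ is exactly $N(0,v^2)$. It differs from $T_n$ by $o_p(1)$, because $T_n$ is tight and $F_n\to\Phi(\cdot/v)$ uniformly.

Define $N_2$ in this way from $T_n=m^{1/2}\langle U_i^2-\sigma^2\rangle$, whose limit is $N(0,2\sigma^4)$. Define $N_1$ from $T_n=\tau^2(mn)^{1/2}Z+U_1/n$, whose limit is $N(0,\tau^2)$ by (5.5). The term $U_1/n$ ensures continuity, since $Z$ is a function of the data and $U_1$ has a density given the data.

Finally, $\langle U_i\rangle^2=O_p(m^{-1})$, and any $\tilde O(\rho)$ term is $o_p(m^{-1/2}+n^{\varepsilon-3/2})$. Thus (5.13) and (5.14) give (3.1)–(3.3).

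### 5.7. Existence of a maximizer

Substitute $\mu_i=s^{1/2}z_i$ and $\lambda_i=st_i$, and put $\theta_{ij}=b_0+b_1X_{ij}+s^{1/2}z_i+st_i/2$. Up to a constant,

$$\underline\ell=\sum_{i,j}(Y_{ij}\theta_{ij}-e^{\theta_{ij}})-\frac12\sum_i\{st_iY_i+z_i^2+(t_i-\log t_i)\},$$

which extends continuously to $s=0$. By (C2), with probability tending to one, group 1 has positive counts at two distinct predictor values. Assume that this is so.

Each of $Y_{ij}\theta_{ij}-e^{\theta_{ij}}$, $-st_iY_i$, $-z_i^2$ and $\log t_i-t_i$ is bounded above. On a superlevel set of $\underline\ell$, each is therefore also bounded below. This bounds $z_i$, $\log t_i$, $s$ and the two $\theta_{1j}$ just singled out, and hence $b_1$ and $b_0$. Superlevel sets are thus compact, and the maximum over $s\ge0$ is attained.

Suppose that it is attained at $s=0$. Then $z_i=0$ and $t_i=1$, and (5.2) and (5.3) hold with $\hat\sigma^2=\hat\mu_i=\hat\lambda_i=0$. Along the path $z_i=s^{1/2}r_i$, $t_i=1$, with $b_0$ and $b_1$ fixed, the derivative of $\underline\ell$ at $s=0$ is $\frac m2\langle r_i^2-Y_i\rangle$. This cannot be positive, so (5.4) holds too.

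The derivation of (5.10) used only (5.2)–(5.4) and did not require $\hat\sigma^2>0$. It therefore applies to this solution. Since $\sigma^2>0$, the probability of a maximum at $s=0$ tends to zero. This completes the proof of Theorem 3.1. ∎
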